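\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\odd}{\mathrm{odd}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\begin{center}
{\Large\bf Monodromy groups of Lagrangian tori in $\R^{2n}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Lagrangian monodromy group of every Lagrangian torus in $\R^{2n}$ that is a small circle bundle over an isotropic torus. It is the stabilizer of the $K$-theory class of the Gauss map, and for every $n\ge4$ it can have infinite index in the stabilizer of the Maslov class. The groups that occur are exactly the groups of integer points of linear algebraic groups over $\Q$. We also determine the smooth monodromy group of every Lagrangian torus for $n\ge4$, and of every monotone one for $n=3$.
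\end{abstract}

\section{Introduction}

Throughout, $\R^{2n}=\C^n$, $n\ge2$, carries its standard symplectic form $\omega=d\lambda$. A \emph{Lagrangian torus} is an embedded Lagrangian submanifold $L$ diffeomorphic to $T^n=\R^n/\Z^n$. It is \emph{monotone} if $[\lambda|_L]$ is a positive multiple of the Maslov class $\mu$. A \emph{Clifford torus} is a product of round circles.

An isotopy from $L$ to $L'$ induces an isomorphism $H_1(L)\to H_1(L')$. The automorphisms induced by Hamiltonian, Lagrangian and smooth isotopies from $L$ to itself form the \emph{monodromy groups}
\[
\cH(L)\subset\cL(L)\subset\cS(L)\subset\Aut H_1(L)\cong GL(n,\Z).
\]
The group $\cL(L)$ lies in the stabilizer $G_\mu$ of $\mu$.

For a Clifford torus in $\R^4$, Yau \cite{Y} proved that $\cL(L)=G_\mu$ and that $\cS(L)$ is the stabilizer of $\mu$ modulo $4$. By Dimitroglou Rizell, Goodman and Ivrii \cite{DGI}, every Lagrangian torus in $\R^4$ is Lagrangian isotopic to a Clifford torus, so the case $n=2$ is settled. The equality $\cL(L)=G_\mu$ holds for Clifford tori of any dimension by Chekanov \cite[Proposition 5.1(a)]{C}. Brendel, Chass\'e and Leclercq \cite{BCL} recently proved its analogue for the Clifford torus in $\C P^n$. Their Question 1.14, specialized to $\R^{2n}$, asks whether $\cL(L)=G_\mu$ always holds. On the smooth side, Dimitroglou Rizell and Evans \cite{DE} showed that for odd $n\ge5$ all monotone Lagrangian embeddings of $T^n$ are isotopic, which gives $\cS(L)=\Aut H_1(L)$ for these tori. For $\cH(L)$ see \cite{ASW}.

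We replace $\mu$ by the \emph{Gauss class}
\[
\kappa=\kappa_L=\kappa_1+\kappa_3+\cdots\in H^{\odd}(L,\Z),\qquad \kappa_1=\mu/2,
\]
the Chern character of the Gauss map (Section \ref{classes}). Let $G_\kappa\subset G_\mu$ be its stabilizer, and write $\iota_\gamma$ for contraction with $\gamma\in H_1(L)$ on $H^*(L)=\Lambda^*H^1(L)$.

Call $L$ \emph{tubular} if it is Lagrangian isotopic to the boundary of a small symplectic normal disc bundle of an isotropic $(n-1)$-torus. Clifford tori are tubular, and hence so are all Lagrangian tori in $\R^4$. So is $K\times S^1$, for \emph{every} Lagrangian torus $K\subset\R^{2n-2}$.

\begin{theo}\label{main}
\begin{enumerate}
\item Every Lagrangian torus satisfies $\cL(L)\subset G_\kappa$.
\item Let $L,L'$ be tubular. An isomorphism $g:H_1(L)\to H_1(L')$ is induced by a Lagrangian isotopy if and only if $g^*\kappa_{L'}=\kappa_L$. In particular $\cL(L)=G_\kappa$.
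\item A class $\kappa\in H^{\odd}(T^n,\Z)$ is the Gauss class of a parametrized tubular torus if and only if $\iota_\gamma\kappa=1$ for some $\gamma\in H_1(T^n)$. The torus can be taken monotone.
\end{enumerate}
\end{theo}

This answers the question of \cite{BCL} in the negative for every $n\ge4$:

\begin{cor}\label{index}
A tubular torus has $\cL(L)=G_\mu$ if and only if it is Lagrangian isotopic to a Clifford torus. Otherwise $\cL(L)$ has infinite index in $G_\mu$. The second case occurs exactly when $n\ge4$. In $\R^8$ the Lagrangian isotopy classes of tubular tori are indexed by the divisibility $k\ge0$ of $\kappa_3$, and $\cL(L)\cong SL(3,\Z)$ for $k\ge1$.
\end{cor}

We can also say exactly which groups arise.

\begin{theo}\label{univ}
Let $G\subset GL_m$ be an algebraic subgroup defined over $\Q$, and let $\Gamma=G\cap GL(m,\Z)$. For some $n$ there is a monotone tubular torus $L\subset\R^{2n}$ with
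\[
\cH(L)=\cL(L)\cong\Gamma .
\]
Conversely, the Lagrangian monodromy group of every tubular torus is of this form.
\end{theo}

Thus every finite group occurs, including the trivial group, as do $SL(m,\Z)$ and $Sp(2g,\Z)$.

The smooth monodromy group also involves the \emph{linking class} $\ell_L\in H_1(L,\Z)$ (Section \ref{classes}). Put
\[
w_L=\begin{cases}\ell_L\in H_1(L,\Z)& n\text{ odd},\\
\ell_L+(\frac n2-1)!\,\PD(\kappa_{n-1})\in H_1(L,\Z/2)& n\text{ even}.\end{cases}
\]

\begin{theo}\label{smooth}
Let $L,L'\subset\R^{2n}$, $n\ge4$, be any Lagrangian tori. An isomorphism $g:H_1(L)\to H_1(L')$ is induced by a smooth isotopy if and only if $g(w_L)=w_{L'}$. In particular $\cS(L)$ is the stabilizer of $w_L$.
\end{theo}

For $n=2$ we have $\ell_L=0$ by \cite{EP}, and the stabilizer of $w_L$ is Yau's group. The next theorem covers all monotone tori and all tubular tori in the remaining dimensions.

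\begin{theo}\label{mono}
Suppose that $L\subset\R^{2n}$ is Lagrangian isotopic to a monotone torus.
\begin{enumerate}
\item If $n\ge5$, then $\cS(L)=\Aut H_1(L)$, and $L$ is smoothly isotopic to a Clifford torus.
\item If $n=4$, then $\cS(L)$ is the stabilizer of $\kappa_3$ modulo $2$, and $L$ is smoothly isotopic to a Clifford torus if and only if $\kappa_3$ is even. The index of $\cS(L)$ is $1$ or $15$, and both occur.
\item If $n=3$, then $\kappa_3$ is divisible by $12$, and $L$ is smoothly isotopic to a Clifford torus if and only if $\kappa_3=0$. The group $\cS(L)$ is $GL(3,\Z)$ if $\kappa_3=0$, and $SL(3,\Z)$ otherwise.
\end{enumerate}
\end{theo}

Several ingredients are known. Circle bundles over isotropic submanifolds are a standard source of Lagrangians \cite{ALP}, and Yau uses them over loops. The use of the $h$-principle to prescribe Gauss maps of such Lagrangians appears in \cite{EK,DE}, and \cite{DE} already contains smoothly knotted monotone tori. Theorem \ref{smooth} follows the scheme of Borrelli \cite{Bo}, as developed in \cite{DE} and by Nemirovski \cite{N}. Theorem \ref{mono}(i) for odd $n$ is due to \cite{DE}. Yau's theorem is used in the proof of Theorem \ref{main}.

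For $n\ge3$ we do not know whether every Lagrangian torus is tubular. For a general torus we therefore obtain only the inclusion $\cL(L)\subset G_\kappa$, with equality for $L\times S^1$. We also do not know whether $\ell_L$ always vanishes, or whether $\kappa_3\neq0$ can occur in $\R^6$.

Section \ref{classes} introduces the two classes, and Section \ref{tubes} treats isotropic tori and their circle bundles. Theorem \ref{main} and Corollary \ref{index} are proved in Section \ref{lmg}, Theorems \ref{smooth} and \ref{mono} in Section \ref{smg}, and Theorem \ref{univ} in Section \ref{realize}. Coefficients are integral unless indicated, and $S^1=\R/\Z$.

\section{Gauss class and linking class}\label{classes}

A map $G:T^m\to GL(N,\C)$ defines an element of $K^{-1}(T^m)$. We write $\ch(G)$ for its Chern character. Recall that $\ch:K^{-1}(T^m)\to H^{\odd}(T^m,\Z)$ is an isomorphism. Hence, for $m<2N$, it classifies such maps up to homotopy. It is additive under products and block sums, and its degree one part is the class of $\det G$.

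Both of our classes are defined using a parametrization. The following lemma removes the dependence on it.

\begin{lem}\label{diffeo}
Let $\varphi$ be a diffeomorphism of $T^n$, with Jacobian $D\varphi:T^n\to GL(n,\R)$.
\begin{enumerate}
\item $\ch(D\varphi)=0$.
\item For $0\neq e\in\R^n$, the map $D\varphi\cdot e:T^n\to\R^n\setminus0$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
Composing with a linear map, we may assume that $\varphi$ acts trivially on $H_1$.

(i) The mapping torus $E$ of $\varphi$ is homotopy equivalent to $T^{n+1}$. The higher signatures of a manifold with free abelian fundamental group are homotopy invariants \cite{Lu}. All cohomology of $E$ comes from its fundamental group, so its total Hirzebruch class is $1$. Its rational Pontryagin classes therefore vanish, and $\ch(TE\otimes\C)=n+1$.

Stably, $TE$ is the trivial bundle over $T^n\times[0,1]$ with its ends glued by $D\varphi$. So $\ch(TE\otimes\C)-(n+1)$ is, up to sign, the image of $\ch(D\varphi)$ under the map $H^*(T^n,\Q)\to H^{*+1}(E,\Q)$ of the Wang sequence. This map is injective because $\varphi^*=id$.

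(ii) Lift $\varphi$ to a diffeomorphism $\tilde\varphi$ of $\R^n$. Then $\tilde\varphi-id$ is periodic. For $t>0$ the map
\[
x\mapsto t^{-1}\bigl(\tilde\varphi(x+te)-\tilde\varphi(x)\bigr)
\]
is periodic and nowhere zero. It tends uniformly to $D\varphi\cdot e$ as $t\to0$, and to $e$ as $t\to\infty$.
\end{proof}

\noindent{\bf Gauss class.} Let $f:T^n\to\C^n$ be a Lagrangian embedding with image $L$. Its partial derivatives form a complex basis at each point, so they define
\[
G_f=(\partial_1f,\dots,\partial_nf):T^n\to GL(n,\C).
\]
Put $\kappa(f)=\ch(G_f)$. Since $G_{f\circ\varphi}=(G_f\circ\varphi)D\varphi$, Lemma \ref{diffeo}(i) gives $\kappa(f\circ\varphi)=\varphi^*\kappa(f)$. Hence there is a class $\kappa_L$ with $f^*\kappa_L=\kappa(f)$ for every parametrization $f$. It is preserved by Lagrangian isotopies, and $2\kappa_1=\mu$. For a Clifford torus $G_f$ is diagonal, so $\kappa=\kappa_1$.

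\vspace{.1in}
\noindent{\bf Linking class.} Orient $L$, and let $L^\sharp$ be its push-off along the normal field $i\,df(e)$, where $e\ne0$ is constant. Define $\ell_L\in H_1(L)$ by
\[
\ell_L\cdot c=\lk(L^\sharp,c)\qquad\text{for all }c\in H_{n-1}(L).
\]
By Lemma \ref{diffeo}(ii), $\ell_L$ does not depend on $f$ or $e$. Reversing the orientation changes the sign of both sides, so it does not depend on the orientation either. It is preserved by Lagrangian isotopies. By Alexander duality it vanishes if and only if $L^\sharp$ is null-homologous in $\C^n\setminus L$.

Suppose $L$ is monotone. Then $L^\sharp$ can be taken to be the graph of a constant $1$-form in a Weinstein neighborhood, chosen so that $L^\sharp$ is monotone with a smaller monotonicity constant. The following facts are proved in \cite[Theorem A and \S\S4--5]{DE}, using the existence of Maslov index $2$ discs on monotone tori \cite{Bu}.

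\begin{theo}[\cite{DE}]\label{discs}
Let $L$ be monotone and choose $L^\sharp$ as above. Then $\kappa_1$ is primitive and $\ell_L=0$. Moreover, there are an oriented disc bundle $V$ over a closed connected oriented $(n-1)$-manifold and a smooth map
\[
ev:(V,\partial V)\to(\C^n\setminus L,L^\sharp)
\]
such that each fiber is mapped to a disc of Maslov index $2$, and $ev:\partial V\to L^\sharp$ has nonzero degree.
\end{theo}

Here $V$ is a component of the moduli space of pseudoholomorphic discs on $L^\sharp$ with a marked point, for an almost complex structure stretched along $L$.

\section{Isotropic tori in $\R^{2n}$ and their tubes}\label{tubes}

Give $T^{n-1}\times\R^{n-1}\times\C$ the coordinates $(q,p,z=x+iy)$ and the form $\sum dq_j\wedge dp_j+dx\wedge dy$. Let $Z=\{p=0,\ z=0\}$. A \emph{chart} is a symplectic embedding $\Psi$ of a neighborhood of $Z$ into $\C^n$. Its \emph{core} is the isotropic embedding $\Psi|_Z$. The core is \emph{exact} if it pulls $\lambda$ back to an exact form.

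Along $Z$, the differential of $\Psi$ is a map $T^{n-1}\to Sp(2n,\R)\simeq U(n)$. Let $c(\Psi)\in H^{\odd}(T^{n-1})$ be its Chern character.

The symplectic normal bundle of an isotropic $(n-1)$-torus is a stably trivial complex line bundle, hence trivial. By Weinstein's theorem, every such torus is therefore the core of a chart.

\vspace{.1in}
\noindent{\bf Tubes.} For small $\epsilon>0$, the \emph{tube} of $\Psi$ is the Lagrangian embedding
\[
f_\Psi(q,\theta)=\Psi(q,0,\epsilon e^{2\pi i\theta}).
\]
Its Lagrangian isotopy class does not depend on $\epsilon$. A torus is tubular exactly when it is Lagrangian isotopic to the image of a tube. Taking the product of a Weinstein neighborhood of $K$ with $\C$ shows that $K\times S^1$ is tubular.

Divide the last column of $G_{f_\Psi}$ by $2\pi\epsilon$ and let $\epsilon\to0$. The limit is $d\Psi|_Z$ applied to the columns of $\operatorname{diag}(1,\dots,1,ie^{2\pi i\theta})$. Hence
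\begin{equation}\label{kappatube}
\kappa(f_\Psi)=c(\Psi)+[d\theta].
\end{equation}
If the core is exact, then $[f_\Psi^*\lambda]=\pi\epsilon^2[d\theta]$. Consequently,
\begin{equation}\label{monotube}
\text{$f_\Psi$ is monotone if the core is exact and $c(\Psi)$ has no degree one part.}
\end{equation}

\begin{lem}\label{reparam}
If $A\in GL(n,\Z)$ fixes the last basis vector, then $f_\Psi\circ A$ is isotopic to a tube through Lagrangian embeddings.
\end{lem}

\begin{proof}
Write $A(q,\theta)=(Bq,\theta+m\cdot q)$. The map
\begin{equation}\label{S}
S(q,p,z)=\bigl(Bq,\ (B^T)^{-1}(p+\pi|z|^2m),\ e^{2\pi i\,m\cdot q}z\bigr)
\end{equation}
is symplectic and preserves $Z$. We have
\[
f_\Psi(A(q,\theta))=(\Psi\circ S)(q,-\pi\epsilon^2m,\epsilon e^{2\pi i\theta}).
\]
Now move the constant $p$-coordinate to $0$.
\end{proof}

\noindent{\bf Isotopies of charts.} Let $\mathcal I$ be the space of isotropic $(n-1)$-frames in $\C^n$. We use Gromov's $h$-principle for isotropic immersions \cite[\S3.4]{G}, \cite{EM} in the following form.
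\begin{itemize}
\item Every map $T^{n-1}\to\mathcal I$ is homotopic to the differential of an exact isotropic immersion.
\item Two isotropic immersions of $T^{n-1}$ whose differentials are homotopic in $\mathcal I$ are joined by a path of isotropic immersions. If both are exact, the path can be taken exact.
\end{itemize}
The exact statements are the $h$-principle for isotropic immersions in the contact manifold $\C^n\times\R$.

\begin{lem}\label{generic}
A path $h_s:T^{n-1}\to\C^n$ of isotropic immersions with embedded ends can be perturbed to a path of isotropic embeddings, keeping its ends and the classes $[h_s^*\lambda]$. A single isotropic immersion can be perturbed to an embedding in the same way.
\end{lem}

\begin{proof}
The triples $(s,q,q')$ with $q\ne q'$ and $h_s(q)=h_s(q')$ form a compact set. For such a triple, choose a small disc $D\ni q$, with $q'\notin D$, on which $h_s$ is an embedding. Choose a ball about $h_s(q)$ that misses $h_s(\partial D)$.

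Take Hamiltonians supported in this ball and linear near its center, and cut them off in the parameter $s$. Apply their flows to $h_s|_D$ only. This moves $h_s(q)$ in any chosen direction and fixes $h_s(q')$. It preserves both isotropy and $[h_s^*\lambda]$.

Finitely many such perturbations give a finite-dimensional family in which $h_s(q)-h_s(q')$ is transverse to $0$ off the diagonal, for small parameters. Since $2(n-1)+1<2n$, Sard's theorem shows that a generic small member of the family has no double points. The same argument applies without the parameter $s$.
\end{proof}

\begin{prop}\label{charts}
\begin{enumerate}
\item Every class in $H^{\odd}(T^{n-1})$ is $c(\Psi)$ for a chart with exact core.
\item If $c(\Psi_0)=c(\Psi_1)$, then on a neighborhood of $Z$ the two charts are joined by a path of charts. If both cores are exact, all cores in the path can be taken exact.
\end{enumerate}
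\end{prop}

\begin{proof}
Evaluation on $\partial_{q_1},\dots,\partial_{q_{n-1}}$ is a principal bundle $Sp(2n,\R)\to\mathcal I$. Its group $H$ deformation retracts to the circle that rotates $z$. Thus $H\simeq S^1$, and $H\to Sp(2n,\R)$ is an isomorphism on $\pi_1$.

(i) Represent the class by $F:T^{n-1}\to Sp(2n,\R)$. The $h$-principle and Lemma \ref{generic} give an exact isotropic embedding $h$ whose differential is homotopic to the projection of $F$. Lifting this homotopy, we may assume that $F$ covers $dh$. By Weinstein's theorem there is a chart with core $h$ and differential $F$ along $Z$.

(ii) The maps $d\Psi_0|_Z$ and $d\Psi_1|_Z$ are homotopic. So the cores are joined by a path $h_s$ of isotropic embeddings, exact if the ends are. Lift $dh_s$ to $F_s:T^{n-1}\to Sp(2n,\R)$ with $F_0=d\Psi_0|_Z$.

The map $F_1^{-1}d\Psi_1|_Z$ takes values in $H$ and is trivial on $\pi_1$. It is therefore null-homotopic in $H$, and we may arrange that $F_1=d\Psi_1|_Z$.

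Choose a smooth path of embeddings of a neighborhood of $Z$ that joins $\Psi_0$ to $\Psi_1$ and has $1$-jet $(h_s,F_s)$ along $Z$. The pull-backs of $\omega$ agree with the model form along $Z$. Moser's argument with the radial homotopy operator makes these embeddings symplectic near $Z$. The correction is smooth in $s$, fixes $Z$, and is the identity at $s=0,1$.
\end{proof}

\section{Lagrangian monodromy group of a tubular torus}\label{lmg}

Call $\gamma\in H_1(L)$ a \emph{fiber class} if some Lagrangian isotopy carries $L$ to the image of a tube and $\gamma$ to the class of its $\theta$-circle. Lagrangian isotopies carry fiber classes to fiber classes. We first treat isomorphisms that respect a fiber class, and then find all fiber classes.

\begin{lem}\label{match}
Suppose that $g:H_1(L)\to H_1(L')$ is an isomorphism with $g^*\kappa_{L'}=\kappa_L$ that sends some fiber class to a fiber class. Then $g$ is induced by a Lagrangian isotopy.
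\end{lem}

\begin{proof}
We may assume that $L$ and $L'$ are the images of tubes $f$ and $f'$, and that $A=(f'_*)^{-1}gf_*$ fixes the last basis vector. By Lemma \ref{reparam}, $f'\circ A$ is Lagrangian isotopic to a tube $f''$. Then
\[
\kappa(f'')=A^*\kappa(f')=\kappa(f).
\]
By (\ref{kappatube}) and Proposition \ref{charts}(ii), $f$ is isotopic to $f''$ through Lagrangian embeddings. The resulting isotopy from $f$ to $f'\circ A$ induces $g$.
\end{proof}

\begin{prop}\label{fibers}
The fiber classes of a tubular torus $L$ are exactly the classes $\gamma$ with $\iota_\gamma\kappa_L=1$.
\end{prop}

\begin{proof}
Fiber classes satisfy the equation by (\ref{kappatube}). Fix a fiber class $\gamma$, and let $\gamma'\neq\gamma$ be another solution. Write $\gamma'=\gamma+m\delta$ with $\delta$ primitive, so that $\iota_\delta\kappa_L=0$.

Extend $\delta$ to a basis $e_1,\dots,e_{n-2},\delta$ of $\ker\kappa_1$. Together with $\gamma$ this is a basis of $H_1(L)$. In the dual basis,
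\[
\kappa_L=\gamma^*+\xi,
\]
where $\xi$ involves only $e_1^*,\dots,e_{n-2}^*$ and has no degree one part.

By Proposition \ref{charts}(i) there is a chart $\Phi$ in $\C^{n-1}$, with core $T^{n-2}$, such that $c(\Phi)=\xi$. (For $n=2$ take the identity of $\C$.) Let $T_a=\{|z_1|=|z_2|=a\}\subset\C^2$, with its standard homology basis $\gamma_1,\gamma_2$. For small $a$ put
\[
P=(\Phi\times id_\C)\bigl(T^{n-2}\times\{p=0\}\times T_a\bigr)\subset\C^n.
\]
This torus is the product of a tube with a circle. Hence $\gamma_2$ is a fiber class of $P$, and $\kappa_P=\xi+\gamma_1^*+\gamma_2^*$. By Lemma \ref{match}, the isomorphism
\[
e_j\mapsto e_j,\qquad\delta\mapsto\gamma_1-\gamma_2,\qquad\gamma\mapsto\gamma_2
\]
is induced by a Lagrangian isotopy from $L$ to $P$. It sends $\gamma'$ to $\gamma_2+m(\gamma_1-\gamma_2)$.

By \cite[Theorem 1.1]{Y}, $\cL(T_a)=G_\mu$. So some Lagrangian self-isotopy of $T_a$ sends $\gamma_2$ to $\gamma_2+m(\gamma_1-\gamma_2)$. After rescaling, that is, for $a$ small enough, it stays in as small a ball of $\C^2$ as we wish. It then defines a Lagrangian self-isotopy of $P$. Therefore $\gamma_2+m(\gamma_1-\gamma_2)$ is a fiber class of $P$, and $\gamma'$ is a fiber class of $L$.
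\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Part (i) and the necessity in (ii) follow from the invariance of $\kappa$. Conversely, let $g^*\kappa_{L'}=\kappa_L$, and let $\gamma$ be a fiber class of $L$. Then $\iota_{g\gamma}\kappa_{L'}=1$, so $g\gamma$ is a fiber class by Proposition \ref{fibers}. Now apply Lemma \ref{match}.

The condition in (iii) is necessary by (\ref{kappatube}). If it holds, choose coordinates in which $\gamma$ is the last basis vector and the others span $\ker\kappa_1$. Then $\kappa=\xi+[d\theta]$, where $\xi\in H^{\odd}(T^{n-1})$ has no degree one part. Proposition \ref{charts}(i) and (\ref{monotube}) give a monotone tube with this Gauss class.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{index}}]
Write $\kappa=\kappa_1+\xi$, and let $\gamma$ be a fiber class. If $\xi=0$, then $L$ is Lagrangian isotopic to a Clifford torus and $\cL(L)=G_\mu$, by Theorem \ref{main}(ii).

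If $\xi\ne0$, choose $v\in\ker\kappa_1$ with $\iota_v\xi\ne0$. The maps $g_m(x)=x+m\kappa_1(x)v$ lie in $G_\mu$, and
\[
g_m^*\kappa=\kappa+m\,\kappa_1\wedge\iota_v\xi.
\]
These classes are distinct, since $\iota_\gamma(\kappa_1\wedge\iota_v\xi)=\iota_v\xi\ne0$. So $G_\kappa$ has infinite index in $G_\mu$.

By Theorem \ref{main}(iii), $\xi$ can be any odd form on $\ker\kappa_1\cong\Z^{n-1}$ without a degree one part. A nonzero one exists exactly when $n\ge4$. For $n=4$ we have $\xi=\pm k\,dq_1\wedge dq_2\wedge dq_3$. If $k\ne0$, the fiber class is unique, and $G_\kappa=SL(\ker\kappa_1)$.
\end{proof}

\section{Smooth monodromy group of a Lagrangian torus}\label{smg}

Every isomorphism $H_1(L)\to H_1(L')$ has the form $f'_*f_*^{-1}$ for parametrizations $f,f'$. It is induced by a smooth isotopy exactly when $f$ and $f'$ can be chosen isotopic. So our task is to decide when two Lagrangian embeddings of $T^n$ are smoothly isotopic.

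\vspace{.1in}
\noindent{\bf Dimensions $n\ge4$.} Let $V_{2n,n+1}$ be the Stiefel manifold of $(n+1)$-frames in $\R^{2n}$. It is $(n-2)$-connected. Its group $\pi_{n-1}$ is $\Z$ for odd $n$ and $\Z/2$ for even $n$, generated by the fiber $S^{n-1}$ of $V_{2n,n+1}\to V_{2n,n}$. Let $u\in H^{n-1}(V_{2n,n+1},\pi_{n-1})$ be the fundamental class.

Call a nowhere vanishing normal field $v$ of an embedding $f:T^n\to\R^{2n}$ \emph{unlinked} if the push-off along $v$ is null-homologous in the complement of $f(T^n)$. Put $s(f)=(\partial_1f,\dots,\partial_nf,v)$.

The theorem of Haefliger and Hirsch \cite{HH} (see also \cite[\S6.2]{DE}) says that, for $n\ge4$, $f$ and $f'$ are isotopic if and only if $s(f)$ and $s(f')$ are homotopic on the complement of a point. That complement has the homotopy type of an $(n-1)$-complex, so the condition is
\[
s(f)^*u=s(f')^*u\quad\text{in }H^{n-1}(T^n,\pi_{n-1}).
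\]

\begin{proof}[{\bf Proof of Theorem \ref{smooth}}]
Let $f$ parametrize $L$, and orient $L$ by $f$. It suffices to prove that
\begin{equation}\label{HHclass}
s(f)^*u=\pm\PD(f_*^{-1}w_L),
\end{equation}
with a sign depending only on $n$. All signs in this proof are of that kind.

The fields $i\partial_jf$ trivialize the normal bundle. So a nowhere vanishing normal field $v$ is a map $T^n\to S^{n-1}$, and it has a class $\deg v\in H^{n-1}(T^n)$. Every class occurs in this way.

Let $L_v$ be the push-off along $v$. Counting the intersections of a cycle $c$ with a homotopy from $L^\sharp$ to $L_v$ gives
\[
\lk(L_v,f_*c)-\lk(L^\sharp,f_*c)=\pm\langle\deg v,c\rangle,\qquad c\in H_{n-1}(T^n).
\]
Hence $v$ is unlinked when $\deg v=\pm\PD(f_*^{-1}\ell_L)$.

Let $s_0=(\partial_1f,\dots,\partial_nf,i\partial_1f)$. The maps $s(f)$ and $s_0$ cover the same map to $V_{2n,n}$, and their difference class in the fiber is $\deg v$. Therefore
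\[
s(f)^*u=s_0^*u\pm\PD(f_*^{-1}\ell_L).
\]
It remains to compute $s_0^*u$.

Let $n$ be odd. The orthogonal complement of the frame is an oriented bundle of rank $n-1$ over $V_{2n,n+1}$. On the fiber it restricts to $TS^{n-1}$, so its Euler class is $\pm2u$. Its pull-back by $s_0$ is trivialized by $i\partial_2f,\dots,i\partial_nf$. Thus $s_0^*u=0$.

Let $n=2k$. The map $s_0$ is $G_f$ applied to a constant frame. Let $E$ be the complex bundle over the suspension $\Sigma T^n$ with clutching function $G_f$. The suspension of $s_0^*u$ is the primary obstruction to finding $n+1$ independent real sections of $E$. This obstruction is the Stiefel--Whitney class of degree $n$, that is, $c_k(E)$ modulo $2$. Cup products vanish on a suspension, so $c_k(E)=\pm(k-1)!\ch_k(E)$. Hence
\[
s_0^*u=(k-1)!\,\kappa_{n-1}(f)\pmod 2.
\]
This proves (\ref{HHclass}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{mono}(i) and (ii)}]
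By Theorem \ref{discs}, $\ell_L=0$. Since $(k-1)!$ is even for $k\ge3$, we get $w_L=0$ for $n\ge5$. For $n=4$ we get $w_L=\PD(\kappa_3)$ modulo $2$. A Clifford torus has $w=0$, and $GL(4,\Z)$ is transitive on the $15$ nonzero vectors of $(\Z/2)^4$. Both parities of $\kappa_3$ occur by Theorem \ref{main}(iii).
\end{proof}

\noindent{\bf Dimension $n=3$.} Here there is a further invariant. We recall what we need from Skopenkov's classification \cite[\S\S1--2]{Sk}.

An embedding $f:T^3\to\R^6$ has a Whitney invariant $W(f)\in H_1(T^3)$. If $v$ is an unlinked normal field, then $2W(f)$ is, up to sign, dual to the Euler class of the complement of $v$ in the normal bundle.

Let $C_f\subset S^6$ be the complement of an open tubular neighborhood of $f(T^3)$. An oriented isomorphism $\varphi:\partial C_f\to\partial C_{f'}$ of normal sphere bundles is called \emph{spin} if, over the complement of a ball in $T^3$, it is induced by an isotopy between the restrictions of $f$ and $f'$. Spin isomorphisms always exist.

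Suppose $W(f)=W(f')=0$ and $\varphi$ is spin. Let $M=C_f\cup_\varphi(-C_{f'})$. Let $y\in H^2(M)$ restrict on each half to the Alexander dual of $[T^3]$. Then
\begin{equation}\label{kreck}
\eta(f,f')=\tfrac1{24}\bigl\langle y\,p_1(M)-4y^3,[M]\bigr\rangle
\end{equation}
is an integer that depends only on the two isotopy classes. For fixed $f'$, it is a bijection from the isotopy classes with $W=0$ onto $\Z$.

Let $f_0$ be the standard parametrization of a monotone Clifford torus in $\C^3$. The next lemma adapts Yau's construction of even Dehn twists. In this dimension the parity restriction disappears.

\begin{lem}\label{linear}
For every $A\in GL(3,\Z)$, the embedding $f_0\circ A$ is smoothly isotopic to $f_0$.
\end{lem}

\begin{proof}
The matrices with this property form a subgroup. It contains the permutation matrices, because $U(3)$ is connected. So it suffices to treat $A(q_1,q_2,\theta)=(q_1,q_2,\theta+q_1)$.

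After shrinking the last circle, $f_0$ has the form
\[
h(q)+\epsilon(\nu_1\cos2\pi\theta+\nu_2\sin2\pi\theta),
\]
where $h:T^2\to\C^2\times0$ and $\nu_1,\nu_2$ is the standard real basis of $0\times\C$. The map $f_0\circ A$ has the same form, with the frame $(\nu_1,\nu_2)$ rotated through the angle $2\pi q_1$.

The normal bundle of $h$ is trivial of rank $4$, and $(\nu_1,\nu_2)$ is part of a trivialization. The rotated frame is a map $T^2\to V_{4,2}$ that factors through a circle. Since $V_{4,2}$ is simply connected, the two frames are homotopic through orthonormal normal frames. For small $\epsilon$ this homotopy gives the isotopy.
\end{proof}

\begin{prop}\label{eta}
Let $f:T^3\to\C^3$ be a monotone Lagrangian embedding. Then $W(f)=0$, and
\[
\eta(f,f_0)=\pm\tfrac1{12}\langle\kappa_3(f),[T^3]\rangle,
\]
with a sign independent of $f$.
\end{prop}

\begin{proof}
Let $L=f(T^3)$. By Theorem \ref{discs}, the field $i\partial_1f$ is unlinked. Its complement in the normal bundle is trivial, so $W(f)=0$. Since $\kappa_1(f)$ is primitive, there is an embedding $f'=f_0\circ A$ with $\kappa_1(f')=\kappa_1(f)$. By Lemma \ref{linear}, it suffices to compute $\eta(f,f')$.

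\vspace{.05in}
\noindent{\bf Step 1: The gluing.} Identify Weinstein neighborhoods of both tori with $T^3\times D^3$ by cotangent coordinates. Let $\varphi$ be the identity of $T^3\times S^2$. The differential of the identification of the two neighborhoods is homotopic to $G_{f'}G_f^{-1}$. It is trivial on $\pi_1$, because $\kappa_1(f)=\kappa_1(f')$. So $\varphi$ preserves the spin structures induced from $\R^6$.

A spin isomorphism $\varphi_0$ also preserves them. Hence $\varphi$ and $\varphi_0$ differ by a map $T^3\to SO(3)$ that is trivial on $\pi_1$. As $\pi_2SO(3)=0$, this map is null-homotopic off a ball. Such a homotopy is realized by rotating the normal discs, so $\varphi$ is spin.

Both linking classes vanish. Therefore both Alexander duals restrict on $T^3\times S^2$ to the pull-back of the same generator $\sigma$ of $H^2(S^2)$. By the Mayer--Vietoris sequence they extend to a class $y\in H^2(M)$.

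\vspace{.05in}
\noindent{\bf Step 2: The Pontryagin class.} The stable trivialization of $TS^6$ trivializes $TM$ stably over each half. The transition function is $G_{f'}G_f^{-1}$. So $TM$ is stably the real bundle underlying a complex bundle $E$ with this clutching function. Since $\kappa_3(f')=0$,
\[
p_1(M)=2\ch_2(E)=\pm2\,\delta\kappa_3(f),
\]
where $\delta:H^3(T^3\times S^2)\to H^4(M)$ is the Mayer--Vietoris coboundary. Hence
\[
\langle y\,p_1(M),[M]\rangle=\pm2\langle\sigma\,\kappa_3(f),[T^3\times S^2]\rangle=\pm2\langle\kappa_3(f),[T^3]\rangle.
\]

\noindent{\bf Step 3: The cube vanishes.} Represent $y$ by a closed form $\alpha$ that equals the pull-back of an area form of $S^2$ near $T^3\times S^2$. We show that $\int_{C_f}\alpha^3=0$. The same argument applies to $C_{f'}$.

Extend $\alpha|_{C_f}$ to $S^6\setminus L$ by the same pull-back on $T^3\times(D^3\setminus0)$. Then $\alpha^2$ vanishes on this punctured neighborhood, so it has compact support. Also, $\alpha$ pulls back to zero on $L^\sharp=T^3\times\{b\}$.

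Let $ev:V\to\C^3\setminus L$ be given by Theorem \ref{discs}, and let $d\ne0$ be its degree on $\partial V$. Complete $\frac1d\,ev(V)$, inside the neighborhood, to a real $4$-chain with boundary $L$. In $S^6\setminus L$ this chain is Poincar\'e dual to $\pm[\alpha]$. Therefore
\[
\int_{C_f}\alpha^3=\pm\frac1d\int_V(ev^*\alpha)^2 .
\]
The form $ev^*\alpha$ defines a class in $H^2(V,\partial V;\R)$, which is a multiple of the Thom class. So the last integral is a multiple of the Euler number of $V$.

A fiber of $\partial V$ maps to a loop of Maslov index $2$. It thus has infinite order in $H_1(\partial V)$, and the Euler number is zero. Hence $y^3=0$, and (\ref{kreck}) gives the result.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{mono}(iii)}]
We may assume that $L$ is monotone. Since $\eta$ is an integer, Proposition \ref{eta} shows that $12$ divides $\kappa_3$. It also shows that two monotone embeddings are smoothly isotopic exactly when their numbers $\langle\kappa_3,[T^3]\rangle$ agree. This number is zero for a Clifford torus, and reparametrizing by $\varphi$ multiplies it by $\det\varphi_*$.
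\end{proof}

\section{Proof of Theorem \ref{univ}}\label{realize}

The converse statement follows from Theorem \ref{main}(ii), since $G_\kappa$ is defined in $GL(n,\Z)$ by polynomial equations over $\Q$. For the existence statement we first encode $\Gamma$ by one odd form.

\begin{lem}\label{form}
There are a lattice $X$ and an element $\xi\in\Lambda^{\odd}X$, with no degree one part, such that the stabilizer of $\xi$ in $GL(X)$ is isomorphic to $\Gamma$ and $\iota_x\xi\neq0$ for all $0\ne x\in X^*$.
\end{lem}

\begin{proof}
{\bf Step 1: Tensors.} Let $Y=\Z^m$. By Chevalley's theorem \cite[5.1]{B}, $G$ is the stabilizer of a line in a rational representation of $GL_m$ over $\Q$. After twisting by a power of the determinant, this representation embeds in a sum of tensor powers of $Y\otimes\Q$.

Let $v$ be a primitive integral vector on the line. An element of $GL(Y)$ preserves the line exactly when it sends $v$ to $\pm v$, that is, when it fixes $v\otimes v$. So $\Gamma$ is the common stabilizer in $GL(Y)$ of finitely many tensors $t_j\in Y^{\otimes d_j}$.

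\vspace{.05in}
\noindent{\bf Step 2: Finitely many forms.} Choose an even $k\ge4$ with $k\ge d_j$ for all $j$. Let $e_1,\dots,e_k$ be the basis of $\Z^k$, and put
\[
B=(Y\otimes\Z^k)\oplus\Z b.
\]
The rank $\beta$ of $B$ is odd and at least $5$. Let $GL(Y)$ act on the first summand through $Y$, and trivially on $b$. Since $k$ is even, it acts on $B$ with determinant $1$.

Let $\phi_1,\dots,\phi_N\in\Lambda^*B$ be the following homogeneous elements:
\begin{itemize}
\item the vector $b$;
\item a generator of $\Lambda^{2m}(Y\otimes P)$, for each $P=\langle e_i,e_j\rangle$ with $i\ne j$, and each $P=\langle e_1+e_j,e_l\rangle$ with $1,j,l$ distinct;
\item the image of each $t_j$ under the injection $Y^{\otimes d_j}\to\Lambda^{d_j}B$ that puts the $r$-th factor in $Y\otimes e_r$.
\end{itemize}
The group $\Gamma$ fixes all of these, because its elements satisfy $\det^2=1$.

Conversely, suppose $h\in GL(B)$ fixes them all. A nonzero decomposable element determines its subspace, so $h$ preserves each $Y\otimes P$. Taking intersections, it preserves each $Y\otimes e_i$ and each $Y\otimes(e_1+e_j)$. Hence $h$ comes from an element of $GL(Y)$. That element fixes the $t_j$, so it lies in $\Gamma$.

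\vspace{.05in}
\noindent{\bf Step 3: One form.} Let $D=\beta+2$, and let $s>3D$ be large. For each odd $d\in[s/3,2s/3]$ we choose a $d$-element subset $S_d\subset\{1,\dots,s\}$. We require that for all $i\ne j$ some $S_d$ contains $i$ but not $j$.

Such a choice exists. A random $S_d$ works for a given pair $(i,j)$ with probability $d(s-d)/(s(s-1))\ge2/9$. So independent random choices fail with probability at most $s^2(7/9)^{s/6-1}$, which is less than $1$ for large $s$.

Choose also distinct subsets $I_1,\dots,I_N\subset\{1,\dots,s\}$ with $|I_r|=D-\deg\phi_r$. Let $X=\langle a_1,\dots,a_s\rangle\oplus B$. Write $a_I$ for the exterior product of the $a_i$ with $i\in I$, and $\mathrm{vol}_B$ for a generator of $\Lambda^\beta B$. Put
\[
\xi=\sum_{|I|=3}a_I\ +\ \mathrm{vol}_B\ +\ \sum_{r=1}^Na_{I_r}\wedge\phi_r\ +\ \sum_da_{S_d}.
\]
The degrees $3$, $\beta$, $D$ and $d$ are odd and distinct. The group $\Gamma$, acting trivially on the $a_i$, fixes $\xi$.

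Suppose $h\in GL(X)$ fixes $\xi$. Then it fixes each homogeneous part.
\begin{itemize}
\item From the parts $a_{S_d}$, by taking intersections, we get $ha_i=\pm a_i$ for all $i$.
\item The cubic part forces the product of any three signs to be $+1$. So all signs are $+1$.
\item The part $\mathrm{vol}_B$ gives $hB=B$.
\item The $I_r$ are distinct, so the part of degree $D$ gives $h\phi_r=\phi_r$ for all $r$.
\end{itemize}
By Step 2, $h\in\Gamma$.

Finally, if $\iota_x\xi=0$, then $x$ annihilates $B$ and every $a_i$, since each $i$ lies in some $S_d$. Thus $x=0$.
\end{proof}

Put $n=\operatorname{rank}X+1$ and identify $X$ with $H^1(T^{n-1})$. By Proposition \ref{charts}(i) there is a chart $\Psi$ with exact core and $c(\Psi)=\xi$. Let $L$ be the image of $f_\Psi$. It is monotone by (\ref{monotube}), and its Gauss class is $\xi+[d\theta]$.

By Lemma \ref{form}, the $\theta$-circle is the only class $\gamma$ with $\iota_\gamma\kappa=1$. So $G_\kappa$ fixes $\gamma$ and preserves $\ker\kappa_1=H_1(T^{n-1})$. It therefore consists of the maps
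\[
A(q,\theta)=(Qq,\theta),\qquad Q\in GL(n-1,\Z),\quad Q^*\xi=\xi.
\]
By Theorem \ref{main}, $\cL(L)=G_\kappa\cong\Gamma$.

It remains to realize each such $A$ by a Hamiltonian isotopy. We have $f_\Psi\circ A=f_{\Psi\circ S}$, where $S$ is the cotangent lift of $Q$, as in (\ref{S}) with $m=0$. The chart $\Psi\circ S$ has exact core, and $c(\Psi\circ S)=Q^*\xi=\xi$. By Proposition \ref{charts}(ii), it is joined to $\Psi$ through charts with exact cores.

Shrink the radius of the tube, follow this path of charts, and restore the radius. We obtain a path $f_s$ of Lagrangian embeddings from $f_\Psi$ to $f_\Psi\circ A$, with
\[
[f_s^*\lambda]=\pi\epsilon_s^2[d\theta],\qquad\epsilon_0=\epsilon_1.
\]
The rescaled path $(\epsilon_0/\epsilon_s)f_s$ has the same ends, and it pulls $\lambda$ back to a constant cohomology class. It is therefore induced by a Hamiltonian isotopy. Hence $\cH(L)=\cL(L)\cong\Gamma$. \qed

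\end{document}
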